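\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Wb}{\mathbb{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title[Sharp compactness and good measures]{Sharp compactness of Green operators and good measures\\ for semilinear nonlocal elliptic equations}
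\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L$ be a self-adjoint operator with positive resolvent on a bounded Lipschitz domain, whose Green function obeys the usual two-sided estimate. We determine all exponents and all powers of the distance to the boundary for which the Green operator is compact, or bounded, from a weighted measure or Lebesgue space into a weighted Lebesgue space. This completes a theorem of Huynh and Nguyen and removes both of its continuity hypotheses. We then characterize the signed interior and boundary measures for which $\L u+g(u)=\mu$ is solvable. For every doubling absorption $g$, the criterion is that an explicit potential of Wolff type be finite almost everywhere. For powers it becomes a necessary and sufficient condition in terms of two Bessel capacities. For arbitrary nondecreasing $g$, under an equicontinuity condition satisfied by the Laplacian and the restricted fractional Laplacian, the good measures are the monotone limits of admissible ones. This answers two questions of V\'eron. Counterexamples show that the extra conditions cannot be dropped.

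\bigskip
\noindent\textit{Keywords: Green operator, compactness, Kato's inequality, good measures, Wolff potentials, Bessel capacities.}

\bigskip
\noindent\textit{2020 Mathematics Subject Classification: 35J61, 35J08, 35R06, 35R11, 31B15.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many local and nonlocal elliptic operators $\L$ on a bounded domain $\Omega\subset\R^N$ have a Green function which satisfies
\begin{equation}\label{Gest}
G(x,y)\asymp\frac1{|x-y|^{N-2s}}\Big(\frac{\delta(x)}{|x-y|}\wedge1\Big)^{\gamma}\Big(\frac{\delta(y)}{|x-y|}\wedge1\Big)^{\gamma},\qquad x\ne y.
\end{equation}
Here $\delta(x)=\dist(x,\partial\Omega)$, $2s$ is the order of $\L$ and $\gamma$ is its boundary exponent. We study two questions for this class. The first asks between which weighted spaces the Green operator $\Gb=\L^{-1}$ is compact. The second asks for which measures $\mu$ in $\Omega$, and for which boundary measures, the equation
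\begin{equation}\label{eq}
\L u+g(u)=\mu\quad\text{in }\Omega
\end{equation}
has a solution. Throughout, $g:\R\to\R$ is continuous and nondecreasing, and $g(0)=0$.

\subsection*{Overview of the literature}
The mapping properties of operators satisfying \eqref{Gest} were studied by Bonforte, Figalli and V\'azquez \cite{BFV}, who proved compactness in $L^2$, and by Abatangelo, G\'omez-Castro and V\'azquez \cite{AGV}, who found the exact size of $\Gb[\delta^b]$. For the restricted fractional Laplacian, Chen and V\'eron \cite{CV} proved compactness on $L^1(\Omega,\delta^s)$. The closest result to ours is due to Huynh and Nguyen \cite[Theorem 3.1]{HN}. They showed that $\Gb:\M(\Omega,\delta^\beta)\to L^q(\Omega,\delta^\alpha)$ is compact if $0\le\beta\le\gamma$ and
\begin{equation}\label{HNrange}
\max\Big\{-\beta-1,\ \beta-2s,\ -\frac{\beta N}{N-2s+\beta}\Big\}<\alpha<\frac{\beta N}{N-2s},\qquad q<\frac{N+\alpha}{N+\beta-2s}.
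\end{equation}
They assume that $G$ is continuous off the diagonal. For the largest class of data, $\beta=\gamma$, they also assume that $G(x,y)/\delta(y)^\gamma$ extends continuously to $y\in\partial\Omega$. A different source of compactness is Deny's classical selection theorem for supermedian functions, which Dunst and Klimsiak \cite{DK} recently applied to stable L\'evy operators.

For $\L=-\Delta$ and $g(t)=|t|^{p-1}t$, the measures for which \eqref{eq} is solvable, called \emph{good} in \cite{BMP}, are known. Baras and Pierre \cite{BP} treated interior data. Le Gall \cite{LG}, Dynkin and Kuznetsov \cite{DyK}, and Marcus and V\'eron \cite{MV} treated boundary data. Ancona and Marcus \cite{AM} extended the boundary theory to Lipschitz domains and a wider class of nonlinearities. For exponential absorption, V\'eron \cite{V} asked whether good boundary measures can be approximated monotonically by measures which are admissible, or have an admissible multiple.

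In the nonlocal case, the interior result for powers is due to Chen and V\'eron \cite{CV} for the restricted fractional Laplacian. Klimsiak \cite{K1} proved it for Dirichlet operators, with a capacity defined by the operator. He also described the good measures, under a growth condition, as the closure of the signed measures $\mu$ for which $g(\Gb[\mu])$ is integrable; see also \cite{K2}. Boundary measures for the fractional Laplacian were studied by Nguyen and V\'eron \cite{NV}, mainly in the subcritical range. For the class \eqref{Gest}, \cite[Theorem 3.6]{HN} gives a sufficient condition on $\mu$ in terms of $\Cp_{2s-\gamma/p',p'}$, and its necessity is left open there.

\subsection*{Contributions}
(i) We find the exact range of compactness, and of boundedness, of $\Gb$ for all power weights and all exponents (Theorems \ref{thm:M} and \ref{thm:L}). No continuity of $G$ is assumed, inside $\Omega$ or at the boundary.

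(ii) For every doubling $g$ we characterize the good signed measures on $\Ob$ by an explicit pointwise condition (Theorem \ref{thm:good}(i)). For powers this gives a necessary and sufficient capacitary condition on interior and boundary data together (Corollary \ref{cor:power}). It also shows that the condition of \cite{HN} is not necessary.

(iii) For arbitrary $g$, under a scale invariant equicontinuity condition on $G$, we prove that the good measures are the monotone limits of admissible ones (Theorem \ref{thm:good}(ii)).

\subsection*{Organization of the paper}
Section \ref{sec:ass} contains the assumptions and Section \ref{sec:res} the statements. The compactness theorems are proved in Section \ref{sec:comp}, and Kato's inequality in Section \ref{sec:kato}. Section \ref{sec:semi} deals with arbitrary $g$, and Section \ref{sec:nec} with doubling $g$ and powers. The counterexamples are in Appendix \ref{app}.

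\section{Main assumptions and examples}\label{sec:ass}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain of diameter $D$. All balls $B(y,r)$ are closed, and $\lambda B$ is the concentric dilate of $B$. The constants implicit in $\lesssim$ and $\asymp$ do not depend on the points, radii and levels under consideration.

We use the following standard properties of Lipschitz domains. There is $c_0>0$ such that, for $y\in\Ob$ and $0<r\le2D$, the set $\Omega\cap B(y,r)$ contains a ball $B^*(y,r)$ of radius $c_0r$ on which $\delta\ge c_0(r+\delta(y))$. Moreover,
\begin{equation}\label{layer}
|\{x\in\Omega\cap B(y,r):\delta(x)\le t\}|\lesssim t\,r^{N-1},
\end{equation}
and $|\{x\in\Omega:t/2<\delta(x)\le t\}|\asymp t$ for small $t$. Hence $\delta^\kappa$ is integrable if and only if $\kappa>-1$, and then
\begin{equation}\label{vol}
\int_{\Omega\cap B(y,r)}\delta^\kappa dx\asymp r^N(r+\delta(y))^\kappa,\qquad y\in\Ob,\ 0<r\le2D.
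\end{equation}

We also use two classical theorems \cite[Chapter 2]{Mat}. By \emph{Vitali's lemma}, a family of balls with bounded positive radii has a countable disjoint subfamily $\{B_i\}$ such that each ball of the family meets some $B_i$ of at least half its radius. The center of that ball then lies in $3B_i$. By the \emph{differentiation theorem}, if $\sigma,\omega$ are positive Radon measures on a Euclidean space, then for $\omega$-a.e.\ $y$ the ratio $\sigma(B(y,r))/\omega(B(y,r))$ has a finite limit as $r\to0$. The limit is the density of the part of $\sigma$ which is absolutely continuous with respect to $\omega$.

\subsection{Main assumptions}
The following two conditions are assumed in all our results.
\begin{itemize}
\item[(L)] $\L$ is self-adjoint on $L^2(\Omega)$, $\L\ge c$ for some $c>0$, and $(\lambda+\L)^{-1}$ preserves nonnegativity for every $\lambda>0$.
\item[(G)] $\Gb=\L^{-1}$ has a Borel kernel $G$ satisfying \eqref{Gest}, where $s,\gamma>0$ and $2s<N$.
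\end{itemize}
Let $m$ be the measure $\delta^\gamma dx$ on $\Omega$, and put
\[
v(y,r):=r^N(r+\delta(y))^\gamma,\qquad k(x,y):=|x-y|^{2s-N}\big(|x-y|+\delta(x)\big)^{-2\gamma}.
\]
Then $m(B(y,r))\lesssim v(y,r)$ for all $r$, and the reverse inequality holds for $r\le2D$. Also $v(y,r)\asymp v(y',r')$ if $r\asymp r'$ and $|y-y'|\lesssim r$. Finally $k(x,y)\asymp k(y,x)$, and \eqref{Gest} reads $G(x,y)\asymp\delta(x)^\gamma\delta(y)^\gamma k(x,y)$.

\medskip\noindent\textbf{The precise kernel.}
The operator determines $G$ only almost everywhere, so we must fix a representative before integrating against measures. For $x\in\Omega$ and $y\in\Ob$ let
\begin{equation}\label{Kdef}
K(x,y):=\liminf_{n\to\infty}\Gb[\chi_{y,n}](x),\qquad \chi_{y,n}:=\frac{\one_{\Omega\cap B(y,1/n)}}{m(B(y,1/n))}.
\end{equation}
This function is Borel, and (G) gives
\begin{equation}\label{Kest}
K(x,y)\asymp\delta(x)^\gamma k(x,y),\qquad x\in\Omega,\ y\in\Ob,\ x\neq y.
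\end{equation}
By Lebesgue's theorem, for each $x$ we have $G(x,y)=\delta(y)^\gamma K(x,y)$ for a.e.\ $y$. \emph{From now on we take $G(x,y)=\delta(y)^\gamma K(x,y)$ for all $y\in\Omega$.} This changes nothing if $G$ is continuous off the diagonal. If $G(x,y)/\delta(y)^\gamma$ has a limit as $y\to z\in\partial\Omega$, then $K(x,z)$ is that limit, the Martin kernel of \cite{AGV,HN}. For $\nu$ in the space $\M(\Ob)$ of finite signed measures on $\Ob$, with the total variation norm $\|\nu\|$, we put
\[
\Kb[\nu](x):=\int_{\Ob}K(x,y)\,d\nu(y).
\]
Thus $\Gb[\mu]=\Kb[\delta^\gamma\mu]$ for measures $\mu$ in $\Omega$, and $\Gb[f]=\Kb[fm]$ for functions.

One further condition is needed in Theorem \ref{thm:good}(ii) only.
\begin{itemize}
\item[(H)] For every $\theta\in(0,1)$ there is $\eta\in(0,1)$ such that $G(x',y)\ge\theta G(x,y)$ whenever $x\ne y$ and $|x'-x|\le\eta\,(\delta(x)\wedge|x-y|)$.
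\end{itemize}
By \eqref{Kdef}, (H) implies the same property of $K$ for all $y\in\Ob$, with $\eta/2$ in place of $\eta$.

\subsection{Some examples}
The operators of \cite{HN} are the coercive Friedrichs extensions of
\[
u\mapsto\mathrm{P.V.}\int_\Omega J(x,y)(u(x)-u(y))\,dy+V(x)u(x),\qquad u\in C_c^\infty(\Omega),
\]
where $J\ge0$ is symmetric and $V\ge0$. The closure of a Markovian form is a Dirichlet form \cite[Theorem 3.1.1]{FOT}, so \emph{all these operators satisfy} (L).

In a $C^2$ domain, (G) holds for the restricted fractional Laplacian with $\gamma=s$, for the spectral one with $\gamma=1$, and for the censored one with $\gamma=2s-1$, $s>\frac12$; see \cite[Section 2.2]{HN}. Kim and Weidner \cite{KW} proved it for nonlocal operators in divergence form with H\"older coefficients. The Dirichlet Laplacian satisfies (L) and (G) with $s=\gamma=1$ if $N\ge3$. For the Laplacian and the restricted fractional Laplacian, (H) follows from the estimate $|\nabla_xG(x,y)|\le N\,G(x,y)/(\delta(x)\wedge|x-y|)$. This is classical in the first case and is proved in \cite{BKN} in the second.

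The boundary continuity assumed in \cite{HN} does not follow from the other assumptions of that paper. Let $\Omega$ be the unit ball, $0<s<1$, $w=1+\eps\sin\log(1-|x|^2)$ in $\Omega$ and $w=0$ outside. Then $(-\Delta)^s\one_\Omega\asymp\delta^{-2s}$ and $|(-\Delta)^s(w-\one_\Omega)|\lesssim\eps\delta^{-2s}$ in $\Omega$. For small $\eps$, the operator $\L u=w(-\Delta)^s(wu)$ therefore has the above form, with $J=c_{N,s}w(x)w(y)|x-y|^{-N-2s}$ and $V=w(-\Delta)^sw\asymp\delta^{-2s}$. Its Green function is that of the restricted fractional Laplacian divided by $w(x)w(y)$. So (G) holds, but $G(x,y)/\delta(y)^s$ has no limit at any boundary point.

\section{Main results and comparison with related works}\label{sec:res}

For $\alpha,\beta\in\R$, we write $L^q(\Omega,\delta^\alpha)=L^q(\Omega,\delta^\alpha dx)$, and $\M(\Omega,\delta^\beta)$ for the space of Radon measures on $\Omega$ with finite norm $\int_\Omega\delta^\beta d|\mu|$. The space $\delta^aL^q(\Omega)$, $1\le q\le\infty$, has the norm $\|\delta^{-a}u\|_{L^q}$.

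\subsection{Compactness of the Green operator}

\begin{theorem}[Measure data]\label{thm:M}
Let $\alpha,\beta\in\R$ and $1\le q<\infty$. Let $Y$ be either $\M(\Omega,\delta^\beta)$ or $L^1(\Omega,\delta^\beta)$.

$(i)$ The map $\Gb:Y\to L^q(\Omega,\delta^\alpha)$ is compact if and only if
\begin{equation}\label{range}
\beta\le\gamma,\qquad\alpha>-1-\gamma q,\qquad q(N-2s)<N,\qquad q(N+\beta-2s)<N+\alpha.
\end{equation}

$(ii)$ It is bounded but not compact if and only if
\begin{equation}\label{endpoint}
\beta<\gamma,\qquad\alpha>-1-\gamma q,\qquad q(N-2s)<N,\qquad q(N+\beta-2s)=N+\alpha.
\end{equation}
\end{theorem}

\begin{theorem}[Lebesgue data]\label{thm:L}
Let $p,q\in[1,\infty]$ and $a,b\in\R$. Put
\[
\vartheta=\frac1p-\frac1q,\quad A_1=\gamma-a+\frac1q,\quad A_2=\gamma+b+\frac1{p'},\quad\tau=2s+b-a-\vartheta-(N-1)\vartheta^+.
\]

$(i)$ The map $\Gb:\delta^bL^p(\Omega)\to\delta^aL^q(\Omega)$ is compact if and only if
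\[
N\vartheta<2s,\qquad\tau>0,\qquad A_1>0,\qquad A_2>0,
\]
except that $A_1=0$ is also allowed when $q=\infty$, and $A_2=0$ when $p=1$.

$(ii)$ It is bounded but not compact if and only if $A_1,A_2>0$ and either
\[
\tau=0,\quad 0\le N\vartheta<2s,\qquad\text{or}\qquad\tau\ge0,\quad N\vartheta=2s,\quad 1<p<q<\infty.
\]
\end{theorem}

We make three comments.

(a) The range \eqref{HNrange} is strictly contained in \eqref{range}. The latter allows negative $\beta$, has no upper bound on $\alpha$, and gives the optimal lower bound on $\alpha$. When $\beta=\gamma$, the map is compact whenever it is bounded.

(b) The two continuity hypotheses of \cite[Theorem 3.1]{HN} are replaced by (L), which holds for every operator considered there. Estimate \eqref{Gest} alone is not enough, even for a continuous symmetric kernel; see Appendix \ref{app}.

(c) The boundedness part of Theorem \ref{thm:L} is an inequality of Stein--Weiss type. For $p=q\in\{1,\infty\}$ it can be read from \cite[Theorem 3.4]{AGV}.

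\subsection{Semilinear elliptic equations}
We combine an interior datum $\mu\in\M(\Omega,\delta^\gamma)$ and a finite signed measure $\zeta$ on $\partial\Omega$ into one measure $\nu=\delta^\gamma\mu+\zeta\in\M(\Ob)$. For $t\ge0$ put $g_+(t)=g(t)$ and $g_-(t)=-g(-t)$.

\begin{definition}
A function $u$ is a \emph{solution with datum} $\nu$ if $u,g(u)\in L^1(\Omega,\delta^\gamma)$ and
\begin{equation}\label{sol}
u+\Gb[g(u)]=\Kb[\nu]\quad\text{a.e. in }\Omega.
\end{equation}
The measure $\nu$ is \emph{good} if a solution exists. It is \emph{admissible} if $g_+(\Kb[\nu^+])$ and $g_-(\Kb[\nu^-])$ belong to $L^1(\Omega,\delta^\gamma)$.
\end{definition}

For $\zeta=0$ these are the weak-dual solutions of \eqref{eq} used in \cite{HN}. For the Laplacian in a $C^2$ domain they are the usual weak solutions with boundary value $\zeta$. Solutions are unique by Corollary \ref{cor:contr}.

We call $g$ \emph{doubling} if $g_\pm(2t)\le C(1+g_\pm(t))$ for all $t\ge0$. For a positive measure $\omega\in\M(\Ob)$ and $y\in\Ob$, define
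\begin{equation}\label{W}
\Theta_\omega(y,r):=\frac{\omega(B(y,r))}{r^{N-2s}(r+\delta(y))^\gamma},\qquad
\Wb_\pm[\omega](y):=\int_0^1r^{2s}\,\frac{g_\pm(\Theta_\omega(y,r))}{\Theta_\omega(y,r)}\,\one_{\{\Theta_\omega(y,r)\ge1\}}\frac{dr}r .
\end{equation}

\begin{theorem}[Good measures]\label{thm:good}
For $\nu\in\M(\Ob)$, consider the following statements.
\begin{itemize}
\item[(A)] $\nu$ is good.
\item[(B)] There are nondecreasing sequences of positive measures $\omega_n^+$ and $\omega_n^-$, converging in norm to $\nu^+$ and $\nu^-$, such that every $\omega_n^+-\omega_n^-$ is admissible.
\item[(C)] $\Wb_+[\nu^+]<\infty$ $\nu^+$-a.e., and $\Wb_-[\nu^-]<\infty$ $\nu^-$-a.e.
\end{itemize}

$(i)$ If $g$ is doubling, then {\rm(A)}, {\rm(B)} and {\rm(C)} are equivalent.

$(ii)$ If {\rm(H)} holds, then {\rm(A)} and {\rm(B)} are equivalent for every $g$.
\end{theorem}

Part (i) requires neither convexity of $g$ nor a Keller--Osserman condition. We have not found it in the literature even for the Laplacian. Part (ii), applied to $-\Delta$ and $g(t)=e^t-1$, answers affirmatively Problems 1 and 2 of \cite[Section 3.2]{V}. It differs from the closure theorem of \cite{K1} in that $g$ has arbitrary growth and the approximating measures satisfy $0\le\omega_n^\pm\le\nu^\pm$.

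We do not obtain an explicit criterion when $g$ is not doubling. Appendix \ref{app} shows that for exponential $g$, (C) does not imply (A), and that (A) does not imply (B) if (H) is omitted.

Let $\Cp_{\alpha,q}$ be the Bessel capacity \cite{AH}. We write $\mu\ll\Cp_{\alpha,q}$ if $|\mu|$ vanishes on the Borel sets of capacity zero. We write $\zeta\ll\Cp^{\partial\Omega}_{\alpha,q}$ if the same holds in $\R^{N-1}$ for the images of $\zeta$ under the bi-Lipschitz charts of $\partial\Omega$.

\begin{corollary}\label{cor:power}
Let $g(t)=|t|^{p-1}t$ with $p>1$, and put $\alpha_p=2s-\frac{1+\gamma}{p'}$. Then $\delta^\gamma\mu+\zeta$ is good if and only if
\[
\mu\ll\Cp_{2s,p'}\qquad\text{and}\qquad
\begin{cases}\zeta\ll\Cp^{\partial\Omega}_{\alpha_p,p'}&\text{if }\alpha_p>0,\\ \zeta=0&\text{if }\alpha_p\le0.\end{cases}
\]
\end{corollary}

The interior condition is the one known from \cite{BP,CV,K1} for the Laplacian and the restricted fractional Laplacian. For the Laplacian $\alpha_p=2/p$, as in \cite{LG,DyK,MV}. For the restricted, spectral and censored fractional Laplacians, $\alpha_p$ equals $s-1+\frac{1+s}p$, $2s-2+\frac2p$ and $\frac{2s}p$ respectively. To our knowledge the boundary criterion is new in these three cases. The question left open in \cite{HN} is answered in Remark \ref{rem:HN}.

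The last corollary gives the exact subcriticality conditions. In \cite[Theorem 3.5]{HN}, interior data were treated under the stronger of the two.

\begin{corollary}\label{cor:sub}
Let $g$ be arbitrary and consider the condition
\begin{equation}\label{sub}
\int_1^\infty\big(g(t)-g(-t)\big)\,t^{-1-q}\,dt<\infty.
\end{equation}
All measures $\delta^\gamma\mu$ with $\mu\in\M(\Omega,\delta^\gamma)$ are good if and only if \eqref{sub} holds with $q=\frac N{N-2s}$. All $\nu\in\M(\Ob)$ are good if and only if it holds with $q=p^*:=\frac{N+\gamma}{N+\gamma-2s}$.
\end{corollary}

\section{Compactness of the Green operator}\label{sec:comp}

Put $\varphi=\Gb[\delta^\gamma]$. Since $\delta(x)^{2\gamma}k(x,y)\le|x-y|^{2s-N}$ and $k(x,y)\asymp k(y,x)\gtrsim1$, we have
\begin{equation}\label{phi}
\varphi\asymp\delta^\gamma,\qquad\sup_{y\in\Ob}\int_{B(y,r)}K(x,y)\,dm(x)\lesssim r^{2s}.
\end{equation}
Let $X$ be the space $L^1(\Omega,\delta^\gamma)$ with the equivalent norm $\|f\|_X=\int_\Omega|f|\varphi\,dx$. By \eqref{phi}, the maps $\Kb:\M(\Ob)\to X$ and $\Gb:X\to X$ are bounded. Let $P_\lambda=\lambda(\lambda+\L)^{-1}$. On $L^2(\Omega)$ this operator commutes with $\Gb$, and
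\begin{equation}\label{res}
P_\lambda=\lambda(I-P_\lambda)\Gb.
\end{equation}

\begin{lemma}\label{lem:res}
The operators $P_\lambda$ extend to positive contractions of $X$, which converge strongly to the identity as $\lambda\to\infty$. Moreover,
\begin{equation}\label{id}
\lambda\int_\Omega(f-P_\lambda f)\varphi\,dx=\int_\Omega P_\lambda f\,dm,\qquad f\in X,
\end{equation}
and $P_\lambda\Kb[\omega]\le\Kb[\omega]$ for every positive $\omega\in\M(\Ob)$.
\end{lemma}

\begin{proof}
For $f\in L^2(\Omega)$, \eqref{id} follows from \eqref{res} and the symmetry of $\Gb$. Applied to $|f|$, it gives $\|P_\lambda f\|_X\le\|P_\lambda|f|\|_X\le\|f\|_X$. The space $L^2(\Omega)$ is densely and continuously embedded in $X$, and $P_\lambda\to I$ strongly in $L^2(\Omega)$. This proves the first assertion. It also extends \eqref{res}, \eqref{id} and the commutation with $\Gb$ to $X$.

By \eqref{res}, the functions $h_n=\Gb[\chi_{y,n}]$ satisfy $P_\lambda h_n\le h_n$. By positivity, so does $\inf_{j\ge n}h_j$. These infima increase to $K(\cdot,y)\in X$, so $P_\lambda K(\cdot,y)\le K(\cdot,y)$ for every $y\in\Ob$. Test this inequality against nonnegative elements of $X^*=\delta^\gamma L^\infty(\Omega)$ and integrate with respect to $d\omega(y)$. Fubini's theorem gives the last assertion.
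\end{proof}

The next proposition is a form of Deny's selection principle; compare \cite[Section 4]{DK}. We give a direct proof, which needs no regularity of the kernel.

\begin{proposition}\label{prop:comp}
The map $\Kb:\M(\Ob)\to X$ is compact.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\Gb_n$ be the operator with kernel $G(x,y)\one_{\{|x-y|>1/n\}}$. By \eqref{phi}, $\|\Gb-\Gb_n\|_{X\to X}\lesssim n^{-2s}$. The kernel of $\Gb_n$ is at most $C_n\delta(x)^\gamma\delta(y)^\gamma$. Hence $\Gb_n$ is bounded from $X$ to $L^2(\Omega)$ and is Hilbert--Schmidt on $L^2(\Omega)$. So $\Gb_n^2$ is compact on $X$, and so is its norm limit $\Gb^2$. By \eqref{res}, $P_\lambda^2=\lambda^2(I-P_\lambda)^2\Gb^2$ is compact on $X$.

\textbf{Step 2.} Let $h=\Kb[\omega]$, where $\omega\ge0$ and $\|\omega\|\le1$. Since $h-P_\lambda h\ge0$, \eqref{id} gives
\[
\|h-P_\lambda^2h\|_X\le2\|h-P_\lambda h\|_X=\frac2\lambda\int_\Omega P_\lambda h\,dm\le\frac C\lambda .
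\]
For every $\lambda$, the set of these $h$ thus lies within distance $C/\lambda$ of a relatively compact set. It is therefore totally bounded. The Jordan decomposition completes the proof.
\end{proof}

\begin{lemma}\label{lem:int}
Let $y\in\Omega$, $d=\delta(y)$ and $H(y)=\int_\Omega G(x,y)^q\delta(x)^\alpha dx$. Then $H(y)$ is finite if and only if $q(N-2s)<N$ and $\alpha+\gamma q>-1$. In that case,
\[
H(y)\asymp d^{\gamma q}\int_d^Dr^{e}\,\frac{dr}r,\qquad e:=N+\alpha-q(N+\gamma-2s).
\]
\end{lemma}

\begin{proof}
The integrand of $H(y)$ is comparable to
\[
d^{\gamma q}\,\delta(x)^{\alpha+\gamma q}\,|x-y|^{-q(N-2s)}\,(|x-y|+d)^{-2\gamma q}.
\]
The two conditions express its integrability near $y$ and near $\partial\Omega$. Assume that they hold. The integral over $B(y,d/2)$ is $\asymp d^{\gamma q+e}$. By \eqref{vol}, the integral over $\{r/2<|x-y|\le r\}$ is $\lesssim d^{\gamma q}r^e$ for $d\le r\le2D$. Summing over dyadic $r$ gives the upper bound.

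For $d\le r\le D$, the integral over $B^*(y,r)$ is $\gtrsim d^{\gamma q}r^e$, because $c_0r\le\delta\le2r$ on this ball. For the same reason, the balls with $r=(3/c_0)^jd$, $j\ge0$, are disjoint. Summing over them gives the lower bound.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{thm:M}]
\textbf{Step 1.} The map is bounded if and only if $\sup_y\delta(y)^{-\beta q}H(y)<\infty$. Sufficiency is Minkowski's inequality. For necessity, apply $\Gb$ to $\chi_{y,n}$ and use \eqref{Kdef} and Fatou's lemma. In particular, the two conditions of Lemma \ref{lem:int} are necessary. Assume them, and put
\[
\kappa=N+\alpha-q(N+\beta-2s)=(\gamma-\beta)q+e.
\]
Then $\delta(y)^{-\beta q}H(y)$ is comparable to $d^{(\gamma-\beta)q}$ if $e>0$, to $d^\kappa\log(D/d)$ if $e=0$, and to $d^\kappa$ if $e<0$. It is bounded exactly when $\beta\le\gamma$ and $\kappa>0$, or $\beta<\gamma$ and $\kappa=0$. So the map is bounded if and only if \eqref{range} or \eqref{endpoint} holds.

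\textbf{Step 2.} Assume \eqref{range} and let $\{\mu_n\}$ be bounded in $Y$. Since $\beta\le\gamma$, the measures $\delta^\gamma\mu_n$ are bounded in $\M(\Ob)$. By Proposition \ref{prop:comp}, a subsequence of $\Gb[\mu_n]$ converges a.e. For some $\rho>1$, \eqref{range} remains true with $(\rho q,\rho\alpha)$ in place of $(q,\alpha)$. By Step 1, $\delta^{\alpha/q}\Gb[\mu_n]$ is then bounded in $L^{\rho q}(\Omega)$. By Vitali's convergence theorem, the subsequence converges in $L^q(\Omega,\delta^\alpha)$.

\textbf{Step 3.} Assume \eqref{endpoint}. Let $Q=B(y,d/2)$ and $f_y=d^{-N-\beta}\one_Q$. These functions are bounded in $Y$, and $\Gb[f_y]\gtrsim d^{2s-N-\beta}$ on $Q$. Hence $\int_Q\Gb[f_y]^q\delta^\alpha dx\gtrsim d^\kappa=1$, while $|Q|\to0$ as $d\to0$. The functions $\Gb[f_y]^q\delta^\alpha$ are not equi-integrable, so the map is not compact.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{thm:L}]
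We study the operator $T:L^p\to L^q$ with kernel $T(x,y)=\delta(x)^{-a}G(x,y)\delta(y)^b$.

\textbf{Step 1. Extreme exponents.} For $p=1$ and $q<\infty$, the statement is Theorem \ref{thm:M} with $\beta=-b$ and $\alpha=-aq$. For $p>1$ and $q=\infty$, $T$ is the adjoint of the transposed operator from $L^1$ to $L^{p'}$. Transposition replaces $(p,q,a,b)$ by $(q',p',-b,-a)$. This exchanges $A_1$ and $A_2$ and preserves $\vartheta$ and $\tau$. So Schauder's theorem on adjoints reduces this case to the previous one. For $p=1$ and $q=\infty$, the operator is unbounded because its kernel is, and $N\vartheta>2s$. From now on $p>1$ and $q<\infty$.

Put $t_j=2^{-j}D$ and $S_j=\{x\in\Omega:t_j/2<\delta(x)\le t_j\}$ for $j\ge0$.

\textbf{Step 2. Necessity.} Let $T$ be bounded. Applying $T$ and its transpose to the indicator of a fixed interior ball gives $\delta^{\gamma-a}\in L^q$ and $\delta^{\gamma+b}\in L^{p'}$. Thus $A_1,A_2>0$. If $Q=B(y,r)$ with $r\le\delta(y)/2$, and $f=\one_Q/\|\one_Q\|_p$, then
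\[
\|\one_QTf\|_q\gtrsim\delta(y)^{b-a}r^{2s-N\vartheta}.
\]
Let $r\to0$, first with $y$ fixed and then with $r=\delta(y)/2$. We obtain $N\vartheta\le2s$ and $2s+b-a-N\vartheta\ge0$. By equi-integrability, both inequalities are strict if $T$ is compact. When $\vartheta\ge0$, the second quantity equals $\tau$.

When $\vartheta<0$, take $f=\sum_{j=J}^{2J}t_j^{-1/p}\one_{S_j}$ with $J$ large. Then $\|f\|_p\lesssim J^{1/p}$. For $x\in S_j$ with $J<j<2J$, integration over $B(x,t_j/4)$ gives $Tf(x)\gtrsim t_j^{2s+b-a-1/p}$. Hence $\|Tf\|_q^q\gtrsim\sum_{J<j<2J}t_j^{q\tau}$. Since $q<p$, this forces $\tau>0$.

\textbf{Step 3. Estimates between layers.} Assume $A_1,A_2>0$, $N\vartheta\le2s$ and $\tau\ge0$. Put $T_{ij}=\one_{S_i}T\one_{S_j}$, $t=t_i\vee t_j$ and $\tau_1=\tau\wedge A_1$. We claim that
\begin{equation}\label{block}
\|T_{ij}\|_{L^p\to L^q}\lesssim t^{\tau_1}2^{-(A_1\wedge A_2)|i-j|}.
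\end{equation}
The part of the kernel where $|x-y|\le t/4$ vanishes unless $|i-j|\le1$, and is $\lesssim t^{b-a}|x-y|^{2s-N}$. If $\vartheta\ge0$, its operator norm is $\lesssim t^{b-a+2s-N\vartheta}=t^\tau$. This is Young's inequality when $N\vartheta<2s$, and the Hardy--Littlewood--Sobolev inequality when $N\vartheta=2s$. If $\vartheta<0$, its norm on $L^p$ is $\lesssim t^{b-a+2s}$. H\"older's inequality on $S_i$ adds the factor $|S_i|^{-\vartheta}\lesssim t^{-\vartheta}$, which again gives $t^\tau$.

The rest of the kernel is $\lesssim t_i^{\gamma-a}t_j^{\gamma+b}F(x,y)$, where $F(x,y)=(|x-y|+t)^{2s-N-2\gamma}$. Let $1/\rho=1-\vartheta^+$, and note that $(N-1)/\rho+2s-N-2\gamma=\tau-A_1-A_2$. By \eqref{layer},
\[
\sup_y\int_{S_i}F(x,y)^\rho dx\lesssim t_i\sum_{n\ge0,\ 2^nt\le2D}(2^nt)^{\rho(\tau-A_1-A_2)}\lesssim t_i\,t^{\rho(\tau_1-A_1-A_2)},
\]
and likewise for $S_j$. If $\vartheta\ge0$, Young's inequality for kernels bounds the norm of $F:L^p(S_j)\to L^q(S_i)$ by
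\[
\Big(\sup_x\int_{S_j}F^\rho dy\Big)^{1/p'}\Big(\sup_y\int_{S_i}F^\rho dx\Big)^{1/q}\lesssim t_j^{1/p'}t_i^{1/q}\,t^{\tau_1-A_1-A_2}.
\]
If $\vartheta<0$, use this inequality with $\rho=1$ and target $L^p(S_i)$, and then H\"older's inequality on $S_i$. The resulting bound is the same. So the second part has norm $\lesssim t^{\tau_1}(t_i/t)^{A_1}(t_j/t)^{A_2}$, and \eqref{block} follows.

\textbf{Step 4. Sufficiency.} If $\tau=0$ and $p\le q$, then \eqref{block}, Young's inequality for sequences and the inclusion $\ell^p\subset\ell^q$ show that $T$ is bounded. If $\tau>0$, then $\sum_{i,j}\|T_{ij}\|<\infty$, so $T$ is bounded as well. Suppose in addition that $N\vartheta<2s$. Removing the set $\{|x-y|\le\eps\}$ from the kernel changes $T_{ij}$ by $O(\eps^{2s-N\vartheta^+})$ in norm and leaves a bounded kernel. A bounded kernel is a limit of finite rank kernels in $L^{p'\vee q}(\Omega\times\Omega)$, so it defines a compact operator from $L^p$ to $L^q$. Hence every $T_{ij}$ is compact, and so is $T$.
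\end{proof}

\section{Kato's inequality}\label{sec:kato}

Inequalities of the following kind are proved in \cite[Theorem 5.4]{HN} and \cite{K1}. The version we need follows directly from Lemma \ref{lem:res}.

\begin{proposition}\label{prop:kato}
Let $f\in X$, $\nu\in\M(\Ob)$ and $u=\Gb[f]+\Kb[\nu]$. Then
\[
\int_\Omega u^+dm\le\int_{\{u>0\}}f\varphi\,dx+\int_\Omega\Kb[\nu^+]\,dm.
\]
\end{proposition}

\begin{proof}
Put $h=\Kb[\nu^+]$. We have $P_\lambda(u^+)\ge(P_\lambda u)^+$. Together with \eqref{res} and Lemma \ref{lem:res}, this gives
\[
u^+-P_\lambda(u^+)\le\one_{\{u>0\}}(u-P_\lambda u)\le\lambda^{-1}\one_{\{u>0\}}P_\lambda f+(h-P_\lambda h).
\]
Multiply by $\lambda\varphi$ and integrate. By \eqref{id},
\[
\int_\Omega P_\lambda(u^+)\,dm\le\int_{\{u>0\}}(P_\lambda f)\varphi\,dx+\int_\Omega P_\lambda h\,dm.
\]
Now let $\lambda\to\infty$.
\end{proof}

\begin{corollary}\label{cor:contr}
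If $u_1,u_2$ are solutions with data $\nu_1,\nu_2$, then
\[
\|(u_1-u_2)^+\|_X+\|(g(u_1)-g(u_2))^+\|_X\le C\|(\nu_1-\nu_2)^+\|.
\]
In particular, the solution is unique and nondecreasing in the datum, and the set of good measures is closed in norm.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:kato} with $f=g(u_2)-g(u_1)$ and $\nu=\nu_1-\nu_2$, and use the monotonicity of $g$. If good measures $\nu_n$ converge in norm, then $u_n$ and $g(u_n)$ are Cauchy sequences in $X$. We can therefore pass to the limit in \eqref{sol}.
\end{proof}

\section{Semilinear elliptic equations with measure data}\label{sec:semi}

We begin with the usual truncation argument; compare \cite{BMP} and \cite[Theorem 3.3]{HN}.

\begin{proposition}\label{prop:adm}
Every admissible measure is good. Consequently {\rm(B)} implies {\rm(A)} for every $g$.
\end{proposition}

\begin{proof}
Let $g_n=(-n)\vee(g\wedge n)$. The map $u\mapsto\Kb[\nu]-\Gb[g_n(u)]$ is continuous on $X$, and its range is relatively compact by Proposition \ref{prop:comp}. By Schauder's theorem it has a fixed point $u_n$. Apply Proposition \ref{prop:kato} to $u_n-\Kb[\nu^+]=-\Gb[g_n(u_n)]-\Kb[\nu^-]$. Since $g_n(u_n)\ge0$ where this function is positive, we get $u_n\le\Kb[\nu^+]$. In the same way $u_n\ge-\Kb[\nu^-]$. Hence
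\[
|g_n(u_n)|\le g_+(\Kb[\nu^+])+g_-(\Kb[\nu^-])\in X.
\]
By Proposition \ref{prop:comp}, a subsequence of $u_n$ converges in $X$ and a.e. The limit solves \eqref{sol} by dominated convergence. The second assertion follows from Corollary \ref{cor:contr}.
\end{proof}

In the remaining implications it suffices to treat $\omega:=\nu^+$. Indeed, $-u$ is a solution with datum $-\nu$ for the nonlinearity $-g(-\,\cdot)$. Moreover, to prove (B) it suffices to find, for each $\eps>0$, a measure $\tilde\omega$ such that
\begin{equation}\label{Bprime}
0\le\tilde\omega\le\omega,\qquad\|\omega-\tilde\omega\|<\eps,\qquad g_+(\Kb[\tilde\omega])\in X.
\end{equation}
If $\tilde\omega_j$ corresponds to $\eps=2^{-j}$, we then take $\omega_n^+=\inf_{j\ge n}\tilde\omega_j$.

Let $u$ be a solution with datum $\nu$, and put $\sigma=\nu^-+|g(u)|m$. Then
\begin{equation}\label{ulower}
u\ge\Kb[\omega]-\Kb[\sigma]\quad\text{a.e. in }\Omega.
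\end{equation}
Write $\omega=fm+\omega|_Z$, where $Z\subset\Ob$ is a Borel set with $|Z|=0$ and $\nu^-(Z)=0$. Then $\sigma(Z)=0$. By the differentiation theorem and Egorov's theorem, there are compact sets $E\subset Z$, with $\omega(Z\setminus E)$ as small as we wish, such that
\begin{equation}\label{E}
\frac{\sigma(B(y,r))}{\omega(B(y,r))}\to0\quad\text{as }r\to0,\ \text{uniformly for }y\in E.
\end{equation}
The next lemma is the main tool for the necessity of our conditions. It says that near $E$ the absorption is negligible on half of each suitable ball. It can be viewed as a version in measure of the Fatou--Na\"im--Doob theorem.

\begin{lemma}\label{lem:key}
Let $E$ satisfy \eqref{E} and let $\theta,\eta\in(0,1)$. There are constants $c_*,C_*>0$ with the following property. Let $y\in E$ and $0<r\le2D$. Let $Q\subset\Omega\cap B(y,r)$ be a ball of radius at least $\eta r$ on which $\delta\ge\eta(r+\delta(y))$. Then $\Kb[\omega]\ge c_*\Theta_\omega(y,r)$ on $Q$, and
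\[
\big|\{x\in Q:u(x)\ge\theta\,\Kb[\omega](x)-C_*\}\big|\ge\tfrac12|Q|.
\]
\end{lemma}

\begin{proof}
Let $\Phi(t)=t^{2s-N}(t+\delta(y))^{-2\gamma}$, which decreases to $0$. For a positive measure $\lambda$ put
\[
U_\lambda:=(r+\delta(y))^\gamma\int_{\Ob}\Phi(r\vee|z-y|)\,d\lambda(z)=(r+\delta(y))^\gamma\int_r^\infty\lambda(B(y,t))\,|\Phi'(t)|\,dt.
\]
Let $x\in Q$, $z\in\Ob$ and $t=r\vee|z-y|$. Then $|x-z|\le2t$ and $\delta(x)\le t+\delta(y)$, so $k(x,z)\gtrsim\Phi(t)$.

Conversely, the mean of $k(\cdot,z)$ over $Q$ is at most $C(\eta)\Phi(t)$. If $|z-y|\ge2r$, this holds pointwise, since $|x-z|\ge t/2$ and $\delta(x)\ge\eta\delta(y)$. If $|z-y|<2r$, it holds because $k(x,z)\le|x-z|^{2s-N}\delta(x)^{-2\gamma}$ and the mean of $|x-z|^{2s-N}$ over $Q$ is $\lesssim(\eta r)^{2s-N}$. By \eqref{Kest}, we obtain
\[
\Kb[\omega]\ge c_*U_\omega\ge c_*\Theta_\omega(y,r)\ \text{ on }Q,\qquad\frac1{|Q|}\int_Q\Kb[\sigma]\,dx\le C_0U_\sigma,
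\]
where $c_*$ and $C_0$ depend only on $\eta$ and the constants in (G).

Let $\eps=(1-\theta)c_*/(2C_0)$. By \eqref{E}, there is $r_0>0$, independent of $y\in E$, such that $\sigma(B(y,t))\le\eps\,\omega(B(y,t))$ for $t\le r_0$. Therefore
\[
U_\sigma\le\eps U_\omega+(3D)^\gamma r_0^{2s-N-2\gamma}\|\sigma\|.
\]
By Chebyshev's inequality, on at least half of $Q$ we have $\Kb[\sigma]\le2C_0U_\sigma\le(1-\theta)\Kb[\omega]+C_*$. Now use \eqref{ulower}.
\end{proof}

We shall repeatedly use the formula
\begin{equation}\label{cake}
\int h(F)\,d\pi=\int_0^\infty\pi(F>t)\,dh(t)=\int_0^\infty\pi(F\ge t)\,dh(t).
\end{equation}
It holds for a finite positive measure $\pi$, a function $F\ge0$, and a continuous nondecreasing $h$ with $h(0)=0$.

\begin{proof}[\sc Proof of Theorem \ref{thm:good}{\rm(ii)}]
Assume (A) and (H). Fix $\theta\in(0,1)$ and a compact set $E\subset Z$ satisfying \eqref{E}, and put $h=\Kb[\omega|_E]$. In Steps 1 and 2 we may assume that $E\ne\emptyset$.

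\textbf{Step 1.} Let $x\in\Omega\setminus E$ and $d=\dist(x,E)$, and let $y\in E$ satisfy $|x-y|=d$. We claim that there is a ball $Q$ as in Lemma \ref{lem:key}, with $r=2d$ and with $\eta$ independent of $x$, such that $h\ge\theta h(x)$ on $Q$.

Suppose first that $\delta(x)\le\eta_1d$, where $\eta_1\in(0,1)$ is small. Take $Q=B^*(x,d/2)$. On this ball $\delta\ge c_0d/2$, while $r+\delta(y)\le4d$. For $x'\in Q$ and $z\in E$ we have $|x'-x|\le|x-z|/2$, and so $k(x',z)\gtrsim k(x,z)$. By \eqref{Kest}, $K(x',z)\ge c\,\eta_1^{-\gamma}K(x,z)$. We fix $\eta_1$ so that $c\,\eta_1^{-\gamma}\ge1$.

If $\delta(x)>\eta_1d$, take $Q=B(x,\eta_2d)$ with $\eta_2\le\eta_1/2$. On this ball $\delta\ge\delta(x)/2\gtrsim r+\delta(y)$. If $\eta_2$ is small enough, (H) gives $K(x',z)\ge\theta K(x,z)$ for $x'\in Q$ and $z\in E$. In both cases the claim follows by integration in $z$.

\textbf{Step 2.} By Lemma \ref{lem:key}, $u\ge\theta^2h(x)-C_*$ on half of $Q$, and $Q\subset B(x,3d)$. So if $\theta^2h(x)-C_*>t$, then
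\[
m\big(B(x,3d)\cap\{u>t\}\big)\gtrsim v(y,d)\gtrsim m(B(x,9d)).
\]
Apply Vitali's lemma to these balls $B(x,3d)$, and recall that $|E|=0$. We obtain
\[
m(\theta^2h-C_*>t)\lesssim m(u>t),\qquad t>0.
\]
By \eqref{cake}, $g_+\big((\theta^2h-C_*)^+\big)\in X$.

\textbf{Step 3.} Put $\tilde\omega=\theta^3\omega|_E+(f\wedge n)m$. Since $\Gb[1]$ is bounded,
\[
\Kb[\tilde\omega]\le\theta^3h+Cn\le(\theta^2h-C_*)\vee C'
\]
for some constant $C'$. Hence $g_+(\Kb[\tilde\omega])\in X$. Taking $\theta$ close to $1$, $\omega(Z\setminus E)$ small and $n$ large gives \eqref{Bprime}. The converse implication is Proposition \ref{prop:adm}.
\end{proof}

\begin{proof}[\sc Proof of Corollary \ref{cor:sub}]
By Fubini's theorem, \eqref{sub} is equivalent to $\int_1^\infty t^{-q}dg_\pm(t)<\infty$. Let $r=|x-y|$. By \eqref{Kest} and $v(y,r)\ge r^{N+\gamma}$,
\[
K(x,y)\lesssim r^{2s}/v(y,r)\le v(y,r)^{-1/p^*}.
\]
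So $K(\cdot,y)$ is bounded in weak $L^{p^*}(m)$, uniformly in $y$. This space is normable, and therefore $m(\Kb[|\nu|]>t)\lesssim t^{-p^*}$. If $y$ stays in a compact subset of $\Omega$, then $K(x,y)\lesssim r^{2s-N}$. So for $\nu$ with compact support in $\Omega$, the same bound holds with $\frac N{N-2s}$ in place of $p^*$. By \eqref{cake}, the corresponding condition \eqref{sub} makes these measures admissible. Sufficiency follows from Proposition \ref{prop:adm}, since $\delta^\gamma\mu$ is the norm limit of its restrictions to compact subsets of $\Omega$.

Conversely, let $u$ be the solution whose datum is the unit mass at $y\in\Ob$. Lemma \ref{lem:key}, with $E=\{y\}$, $\theta=\frac12$ and $Q=B^*(y,r)$, gives
\[
m\big(u\ge\tfrac12c_*r^{2s}/v(y,r)-C_*\big)\gtrsim v(y,r).
\]
For small $r$, we have $v(y,r)\asymp r^N$ if $y\in\Omega$ is fixed, and $v(y,r)=r^{N+\gamma}$ if $y\in\partial\Omega$. Hence $m(u>t)\gtrsim t^{-q}$ for large $t$, with $q=\frac N{N-2s}$ and $q=p^*$ respectively. By \eqref{cake}, $\int_1^\infty t^{-q}dg_+(t)<\infty$. Negative masses give the same for $g_-$.
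\end{proof}

\section{Necessary and sufficient conditions for existence}\label{sec:nec}

In this section $g$ is doubling. So for a finite measure $\pi$ and $F\ge0$, the finiteness of $\int g_+(F)\,d\pi$ is unchanged if we multiply $F$ by a positive constant or add one to it. Note that $\Theta_\omega(y,r)=r^{2s}\omega(B(y,r))/v(y,r)$.

\begin{lemma}\label{lem:cover}
Let $\omega\in\M(\Ob)$ be positive, $E\subset\Ob$ and $t>0$. There is a countable, possibly empty, family of disjoint balls $B_i=B(y_i,\rho_i)$ with $y_i\in E$ such that:
\begin{itemize}
\item[$(i)$] $\rho_i\le(\|\omega\|/t)^{1/(N+\gamma-2s)}$;
\item[$(ii)$] $\Theta_\omega(y_i,\rho_i)\ge t$, and $\Theta_\omega(y_i,r)<t$ for $r>\rho_i$;
\item[$(iii)$] if $y\in E$ and $\Theta_\omega(y,r)\ge t$, then $y\in3B_i$ and $r\le2\rho_i$ for some $i$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in E$, let $\rho(y)$ be the supremum of $\{r>0:\Theta_\omega(y,r)\ge t\}$, whenever this set is nonempty. It obeys the bound in (i), because $\Theta_\omega(y,r)\le\|\omega\|r^{2s-N-\gamma}$. It is attained, because $\omega(B(y,r))$ is nondecreasing in $r$. Apply Vitali's lemma to the balls $B(y,\rho(y))$.
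\end{proof}

The next lemma adapts the good-$\lambda$ argument of Muckenhoupt and Wheeden \cite{MW} to the measure $m$.

\begin{lemma}\label{lem:MW}
Let $\omega\in\M(\Ob)$ be positive and $M(x)=\sup_{r>0}\Theta_\omega(x,r)$. If $g_+(M)\in X$, then $g_+(\Kb[\omega])\in X$.
\end{lemma}

\begin{proof}
Put $I(x,\rho)=\int_\rho^\infty\Theta_\omega(x,r)\frac{dr}r$ and $I(x)=I(x,0)$. By \eqref{Kest},
\[
K(x,z)\lesssim\int_{|x-z|}^\infty\frac{r^{2s}}{v(x,r)}\frac{dr}r,
\]
so $\Kb[\omega]\lesssim I$. If $|x-x'|\le3\rho$, then $\Theta_\omega(x',r)\lesssim\Theta_\omega(x,4r)$ for $r\ge\rho$. Hence $I(x',\rho)\le C_1I(x,\rho)$ for some $C_1\ge1$.

Fix $t_0>\sup_xI(x,D)$ and let $t\ge t_0$. For each $x\in\Omega$ with $I(x)>t$, choose $\rho(x)\in(0,D)$ with $I(x,\rho(x))=t$. By Vitali's lemma there are disjoint balls $B_i=B(x_i,\rho_i)$, with $\rho_i=\rho(x_i)$, whose triples cover $\{I>t\}$. We have $I\ge t/C_1$ on $B_i\cap\Omega$. On $3B_i\cap\Omega$ we have $I\le C_1t+J_i$, where $J_i(x)=\int_0^{\rho_i}\Theta_\omega(x,r)\frac{dr}r$. Since $\int_{B(z,r)}v(x,r)^{-1}dm(x)\lesssim1$, Fubini's theorem gives
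\[
\int_{3B_i}J_i\,dm\lesssim\rho_i^{2s}\omega(4B_i).
\]
Suppose that $3B_i\cap\Omega$ contains a point $x'$ with $M(x')\le\eps t$. Since $4B_i\subset B(x',7\rho_i)$, the right-hand side is $\lesssim\eps t\,m(B_i)$. Chebyshev's inequality and summation over these $i$ yield
\[
m(I>2C_1t)\le m(M>\eps t)+C_2\,\eps\,m(I\ge t/C_1),\qquad t\ge t_0.
\]
Integrate this against $dh$, where $h=g_+\wedge n$. By \eqref{cake},
\[
\int h\Big(\frac I{2C_1}\Big)dm\le g_+(t_0)m(\Omega)+\int g_+\Big(\frac M\eps\Big)dm+C_2\,\eps\int h(C_1I)\,dm.
\]
By the doubling condition, $h(C_1I)\le C_3\big(1+h(I/(2C_1))\big)$ with $C_3$ independent of $n$. Take $\eps=1/(2C_2C_3)$, absorb the last integral, and let $n\to\infty$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{thm:good}{\rm(i)}]
We already know that (B) implies (A). Let $\omega=\nu^+$ and $\Theta=\Theta_\omega$. For a Borel set $E\subset\Ob$, define a measure on $E\times(0,1)$ by
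\[
d\pi_E(y,r)=\one_{\{\Theta(y,r)\ge1\}}\,\frac{r^{2s}}{\Theta(y,r)}\,\frac{dr}r\,d\omega(y).
\]
Its mass is at most $\|\omega\|/(2s)$, and
\begin{equation}\label{energy}
\int_E\Wb_+[\omega]\,d\omega=\int g_+(\Theta)\,d\pi_E.
\end{equation}

\textbf{Step 1. (A) implies (C).} Let $u$ be the solution, and let $Z$ be as in Section \ref{sec:semi}. Off $Z$ the measure $\omega$ is absolutely continuous. So $\omega$-a.e.\ $y\notin Z$ lies in $\Omega$ and satisfies $\omega(B(y,r))=O(r^N)$. At such a point $\Theta(y,r)<1$ for small $r$, and hence $\Wb_+[\omega](y)<\infty$.

It remains to show that \eqref{energy} is finite for every compact $E\subset Z$ satisfying \eqref{E}. Let $t$ be large and take the balls of Lemma \ref{lem:cover}. By property (iii), and since $\Theta(y_i,3\rho_i)<t$,
\[
\pi_E(\Theta\ge t)\le\sum_i\frac{\omega(3B_i)}t\int_0^{2\rho_i}r^{2s}\frac{dr}r\lesssim\sum_iv(y_i,\rho_i).
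\]
By Lemma \ref{lem:key}, and since $\Theta(y_i,\rho_i)\ge t$, we have $u\ge\frac12c_*t-C_*$ on half of $B^*(y_i,\rho_i)$. These sets are disjoint and have $m$-measure $\gtrsim v(y_i,\rho_i)$. Therefore
\[
\pi_E(\Theta\ge t)\lesssim m\big(2(u^++C_*)/c_*\ge t\big)\quad\text{for large }t.
\]
Since $g_+(u^+)\in X$, formula \eqref{cake} and the doubling condition show that \eqref{energy} is finite.

\textbf{Step 2. (C) implies (B).} Let $\eps>0$. For large $n$, the set $F=\{\Wb_+[\omega]\le n\}$ satisfies $\omega(\Ob\setminus F)<\eps/2$. By \eqref{energy}, $\int g_+(\Theta)\,d\pi_F<\infty$. By the differentiation theorem and Egorov's theorem, there are a compact set $E\subset F$ with $\omega(F\setminus E)<\eps/2$, and $r_0\in(0,\frac13)$, such that
\begin{equation}\label{dens}
\omega(F\cap B(y,r))\ge\tfrac12\,\omega(B(y,r)),\qquad y\in E,\ r\le r_0.
\end{equation}
Put $\tilde\omega=\omega|_E$ and $M(x)=\sup_r\Theta_{\tilde\omega}(x,r)$. Apply Lemma \ref{lem:cover} to $\omega$ and $E$, with $t$ so large that all $\rho_i\le r_0$.

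If $\Theta_{\tilde\omega}(x,r)>0$, then $B(x,r)$ contains a point $y\in E$, and $\Theta_{\tilde\omega}(x,r)\le C_1\Theta(y,2r)$. So by property (iii), $\{M>C_1t\}\subset\bigcup_i4B_i$. Using $\Theta(y_i,\rho_i)\ge t$ and \eqref{dens}, we get
\[
m(M>C_1t)\lesssim\sum_iv(y_i,\rho_i)\le\frac2t\sum_i\rho_i^{2s}\,\omega(F\cap B_i).
\]
Let $z\in F\cap B_i$ and $2\rho_i\le r\le3\rho_i$. Then $B_i\subset B(z,r)\subset4B_i$, so property (ii) gives $c_1t\le\Theta(z,r)\le C_2t$. If $c_1t\ge1$, these pairs $(z,r)$ form a set of $\pi_F$-measure $\gtrsim t^{-1}\rho_i^{2s}\omega(F\cap B_i)$. As the balls $B_i$ are disjoint,
\[
m(M>C_1t)\lesssim\pi_F(\Theta\ge c_1t)\quad\text{for large }t.
\]
By \eqref{cake} and the doubling condition, $g_+(M)\in X$. Lemma \ref{lem:MW}, applied to $\tilde\omega$, gives \eqref{Bprime}.
\end{proof}

To pass to capacities we use a known consequence of Wolff's inequality \cite{HW}. Fix $p>1$. For $\alpha\in\R$ and a finite positive measure $\omega$ on $\R^d$, put
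\[
W_\alpha[\omega](y)=\int_0^1\Big(\frac{\omega(B(y,r))}{r^{d-\alpha p'}}\Big)^{p-1}\frac{dr}r.
\]

\begin{lemma}\label{lem:wolff}
If $\alpha>0$, then $W_\alpha[\omega]<\infty$ $\omega$-a.e.\ if and only if $\omega\ll\Cp_{\alpha,p'}$. If $\alpha\le0$, then $W_\alpha[\omega]=\infty$ $\omega$-a.e.
\end{lemma}

\begin{proof}
By the differentiation theorem, $r^d/\omega(B(y,r))$ stays bounded as $r\to0$ for $\omega$-a.e.\ $y$. This settles the case $\alpha\le0$. If $\alpha p'>d$, then $W_\alpha[\omega]$ is bounded and only the empty set has capacity zero.

Let $0<\alpha p'\le d$, and let $\mathcal B_\alpha$ be the Bessel kernel. A Borel set has positive capacity if and only if it carries a nonzero finite positive measure $\lambda$ with $\mathcal B_\alpha*\lambda\in L^p(\R^d)$ \cite[Section 2.5]{AH}. By Wolff's inequality \cite[Theorem 4.5.2]{AH}, $\|\mathcal B_\alpha*\lambda\|_p^p\asymp\int W_\alpha[\lambda]\,d\lambda$.

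Suppose that $W_\alpha[\omega]<\infty$ $\omega$-a.e.\ and $\omega(E)>0$. For large $n$, the restriction of $\omega$ to $E\cap\{W_\alpha[\omega]\le n\}$ is such a measure $\lambda$. So $E$ has positive capacity. For the converse, it suffices to show that $\{W_\alpha[\omega]=\infty\}$ has capacity zero. Otherwise this set carries such a $\lambda$. At $\lambda$-a.e.\ $y$, we have $W_\alpha[\lambda](y)<\infty$, and $\omega(B(y,r))/\lambda(B(y,r))$ stays bounded as $r\to0$. Hence $W_\alpha[\omega](y)<\infty$, a contradiction.
\end{proof}

\begin{proof}[\sc Proof of Corollary \ref{cor:power}]
Let $\omega=\nu^\pm$. Removing the indicator from \eqref{W} changes the integral by at most $1/(2s)$. So $\Wb_\pm[\omega](y)$ is finite if and only if
\[
\int_0^1\Big(\frac{\omega(B(y,r))}{r^{N+\kappa-2sp'}}\Big)^{p-1}\frac{dr}r<\infty,
\]
where $\kappa=0$ for $y\in\Omega$ and $\kappa=\gamma$ for $y\in\partial\Omega$. Let $F$ be either $\Omega$ or the domain of a chart of $\partial\Omega$. By the differentiation theorem, at $\omega$-a.e.\ $y\in F$ we may replace $\omega$ by $\omega|_F$ in this condition. The condition is also invariant under bi-Lipschitz maps. Finally, $N+\gamma-2sp'=N-1-\alpha_pp'$. The result follows from Theorem \ref{thm:good}(i) and Lemma \ref{lem:wolff}, used with $(d,\alpha)=(N,2s)$ and $(d,\alpha)=(N-1,\alpha_p)$.
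\end{proof}

\begin{remark}\label{rem:HN}
The condition $\mu\ll\Cp_{2s-\gamma/p',p'}$ of \cite[Theorem 3.6]{HN} is stated for $2sp'>\gamma$, and it holds for every $\mu$ when $p<p^*$. In all the other cases it is not necessary. Indeed, then $\ell:=N+\gamma-2sp'\in[0,N)$. Let $\mu$ be a positive measure with compact support in $\Omega$ such that $\mu(B(y,r))\asymp r^\ell$ for $r\le1$ and $y$ in the support. A Dirac mass or a self-similar Cantor measure will do. On the support, $W_{2s}[\mu]<\infty$ and $W_{2s-\gamma/p'}[\mu]=\infty$. By Lemma \ref{lem:wolff} and Corollary \ref{cor:power}, the equation is solvable although that condition fails.
\end{remark}

\appendix
\section{Counterexamples}\label{app}

Here $\Omega=\{|x|<3\}\subset\R^3$ and $s=\gamma=1$. Let $G_0$ and $\Gb_0$ be the Green function and the Green operator of $-\Delta$.

\subsection{The kernel estimate alone does not give compactness}
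The kernel
\[
G_0(x,y)\Big(3+\sin\frac{x_1}{\delta(y)}+\sin\frac{y_1}{\delta(x)}\Big)
\]
is symmetric, is continuous off the diagonal, and satisfies \eqref{Gest}. Divide it by $\delta(y)$ and let $y$ tend to a boundary point along a sequence. Then $G_0(x,y)/\delta(y)$ tends to the positive Poisson kernel, and $\sin(y_1/\delta(x))$ converges. But no subsequence of $\sin(x_1/\delta(y))$ converges in measure. So the corresponding operator is not compact from $\M(\Omega,\delta)$ into any $L^q(\Omega,\delta^\alpha)$.

\subsection{Exponential absorption}
Let $g(t)=(e^t-1)^+$. Let $\mu$ be the length measure on $\Sigma=[0,1]\times\{(0,0)\}$, and put $\nu=\delta\mu$. For $k\ge2$ and $1\le j\le2^k$, let $B_{k,j}$ be the ball of radius $4^{-k}$ centered at $(j2^{-k},2^{-k},0)$. Let $S$ be the union of these balls. We claim that there is $\Lambda>1$ such that
\begin{equation}\label{div}
\int_S\exp\big(\Lambda\,\Gb_0[\mu']\big)\,dx=\infty\qquad\text{whenever }0\le\mu'\le\mu\text{ and }\mu'(\Sigma)\ge\tfrac12.
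\end{equation}
Indeed, the density of $\mu'$ exceeds $\frac13$ at some Lebesgue point $y$ inside $\Sigma$. Thus $\mu'(B(y,r))\ge r/2$ for small $r$. Near $\Sigma$ we have $G_0(x,z)\gtrsim|x-z|^{-1}$. Hence, for large $k$, $\Gb_0[\mu']\ge ck$ on $B(y,2^{1-k})$, with an absolute constant $c>0$. This ball contains some $B_{k,j}$. So the integral is $\gtrsim64^{-k}e^{c\Lambda k}$ for all large $k$, and \eqref{div} holds once $c\Lambda>\log64$.

\medskip\noindent\textbf{(C) does not imply (A).}
Take $\L=-\Delta$ and the datum $\Lambda\nu$. The function $\Theta_{\Lambda\nu}$ is bounded on $\Sigma\times(0,1)$, so (C) holds. By \eqref{div}, (B) fails. Since the Laplacian satisfies (H), Theorem \ref{thm:good}(ii) shows that $\Lambda\nu$ is not good.

\medskip\noindent\textbf{Without (H), (A) does not imply (B).}
Let $w=\Lambda$ on $S$ and $w=1$ elsewhere, and let $\L=w^{-1}(-\Delta)w^{-1}$. Then $(\lambda+\L)^{-1}=w(-\Delta+\lambda w^2)^{-1}w$, and $\Gb$ has the kernel $w(x)G_0(x,y)w(y)$. So (L) and (G) hold. The set $S$ has Lebesgue density zero at every point of $\Sigma$. By \eqref{Kdef}, $\Kb[\delta\mu']=w\,\Gb_0[\mu']$ a.e.\ whenever $0\le\mu'\le\mu$. By \eqref{div}, $\nu$ does not satisfy (B).

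Nevertheless $\nu$ is good. The function $h=\Gb_0[\mu]$ satisfies $h\le\frac1{2\pi}\log\frac1{\dist(\cdot,\Sigma)}+C$. Hence $e^h\in L^1(\Omega)$, and $h\lesssim k$ on $B_{k,j}$. Put
\[
f_n=C'\sum_{k\ge n}\sum_jk\,16^k\,\one_{B_{k,j}},\qquad\nu_n=\nu-f_nm.
\]
Then $\|\nu-\nu_n\|\lesssim\sum_{k\ge n}k2^{-k}\to0$. We have $\Gb_0[\one_{B_{k,j}}]\gtrsim16^{-k}$ on $B_{k,j}$. So for large $C'$, the function $\Kb[\nu_n]=w(h-\Gb_0[wf_n])$ is nonpositive on the balls with $k\ge n$. It is bounded above on the finitely many other balls, and it is at most $h$ off $S$. Thus $g(\Kb[\nu_n])\in X$.

Now run the proof of Proposition \ref{prop:adm} with the datum $\nu_n$. Since $g\ge0$, the solutions of the truncated problems are at most $\Kb[\nu_n]$. Their absorption terms therefore lie between $0$ and $g(\Kb[\nu_n])$, and the same passage to the limit shows that $\nu_n$ is good. By Corollary \ref{cor:contr}, so is $\nu$.

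\end{document}
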